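# Heteroclinic birth, stability, and size limits of rotobreathing cyclops states in Kuramoto networks with inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotobreathing cyclops state consists of two equal coherent clusters that rotate relative to one solitary oscillator. Numerical work by Khamkov, Bolotov, Smirnov, and Belykh suggests that these states are born from heteroclinic contours and persist in large networks of Kuramoto–Sakaguchi rotators with inertia. We prove the first statement for large networks and show that the second depends on how the coupling scales with the network size $N$. We consider repulsive coupling in which the cosine of the first phase lag and the strength of the second harmonic are $O(1/N)$. For every inertia $\mu>1/2$ and every sufficiently large odd $N$, we obtain order $N$ exact contours, located by a quantization rule. Neighboring contours are joined in pairs by continua of rotobreathers, which contain orbits that are asymptotically stable in the full network. The same regime supports chaotic motion with arbitrary sequences of forward and backward phase slips. If both harmonics are repulsive and held fixed, all cyclops states are instead unstable for large $N$.

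> In a large network, one oscillator barely affects two big clusters. If the coupling between the clusters is nearly neutral, however, its small push accumulates. The oscillator joins one cluster, slowly drives that cluster into instability, and then slips to the other. Inertia makes it swing many times through its host after each arrival, and the phase of these swings decides whether it later leaves forward or backward. Between the two outcomes it never leaves, and the network has an exact saddle connection. Computing this phase explains the birth of rotobreathers, their stability, and the presence of chaos.

## I. Introduction

Inertia allows the phase differences between synchronized groups of Kuramoto oscillators to oscillate and rotate. Pendulum-type reductions describe this behavior for two populations [1], three populations [2], and solitary states [3]. Global bifurcations also organize weak chimeras of three rotators [4].

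Cyclops states, with cluster partition $K:1:K$, were introduced in Ref. [5], and their stationary form was analyzed in Ref. [6]. The work closest to ours is that of Khamkov et al. [7], who continued breathing and rotobreathing cyclops states numerically for $N=11$ and exhibited a stable rotobreather for $N=101$. From the growth of the period, they inferred that rotobreathers arise from a contour connecting the saddle states $(K+1):K$ and $K:(K+1)$. They left open the existence of these connections, explicit conditions for them, and the occurrence of chaotic intercluster motion.

In this paper, we answer these three questions for large networks with nearly neutral repulsive coupling. We also prove that the contours are connected to stable rotobreathers. Finally, we show that the family containing the $N=101$ example of Ref. [7] cannot continue to arbitrarily large $N$.

Several ingredients have precedents. Heteroclinic loops between two-cluster states underlie slow switching in first-order networks [8,9]. Those loops are robust and involve the breakup of a cluster, whereas ours transfer one oscillator and require parameter tuning. Delayed departure from an invariant manifold is described by the entry–exit function [10], which has been extended to several fast variables [11], intersecting real eigenvalues [12], and nilpotent linearizations [13]. Maps derived from a linear slow phase appear in Ref. [14], and chaos caused by spiraling around a slow manifold in Ref. [15]. Here the spiraling must be followed through a focus–node transition, accurately enough to determine both the direction of departure and the derivative of the return map.

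Section II introduces the model and the scaling. Section III states the return map, which is derived in the Appendix. Section IV establishes the contours, stable rotobreathers, and chaos. Section V treats fixed coupling, and Sec. VI discusses the scope of the results.

## II. Network model and large-size scaling

We study $N=2K+1\ge5$ identical rotators,

$$
\mu\ddot\theta_k+\dot\theta_k=\omega+\frac1N\sum_{n=1}^N H(\theta_n-\theta_k),\qquad
H(\theta)=\sin(\theta-\alpha_1)+\varepsilon_2\sin(2\theta-\alpha_2),
\tag{1}
$$

with $\alpha_1\in(\pi/2,\pi)$. On the invariant $K:1:K$ manifold, let $x$ and $y$ be the cluster phases relative to the solitary oscillator. A rotobreather is a periodic orbit with three distinct groups on which $x$ or $y$ has nonzero winding number.

Put $\xi=-x$, $\Delta=x-y$, $u=\pi-\Delta$, $\delta=1/N$, and $p=K/N$. Subtracting the equations of the three groups gives

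$$
\begin{aligned}
\mu\ddot u+\dot u&=p[H(\Delta)-H(-\Delta)]+\delta[H(\xi+\Delta)-H(\xi)],\\
\mu\ddot\xi+\dot\xi&=p[H(-\xi)-H(0)+H(-\xi-\Delta)-H(-\Delta)]+\delta[H(0)-H(\xi)].
\end{aligned}
\tag{2}
$$

Perturbations that split cluster $j$ obey $K-1$ copies of $\mu\ddot\eta+\dot\eta=g_j\eta$, where

$$
g_1=-p[H'(0)+H'(-\Delta)]-\delta H'(\xi),\qquad
g_2=-p[H'(0)+H'(\Delta)]-\delta H'(\xi+\Delta).
\tag{3}
$$

These equations and the linearization of Eq. (2) determine stability in the full network, modulo a common phase shift.

The plane $\xi=\dot\xi=0$, on which the solitary oscillator belongs to the first cluster, is invariant. Exchanging the clusters is a symmetry, and we use its two lifts

$$
S_\sigma(u,\xi)=(-u,\ \xi-u-\sigma\pi),\qquad \sigma=\pm1.
\tag{4}
$$

The composition $S_\sigma S_{\sigma'}$ shifts $\xi$ by $-(\sigma+\sigma')\pi$ and leaves $u$ unchanged.

Except in Sec. V, we take

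$$
\cos\alpha_1=-\frac aN,\qquad 2\varepsilon_2e^{i\alpha_2}=\frac{b+ic}{N}.
\tag{5}
$$

Here $\mu>1/2$, $b\le0$, and $c\in\mathbb R$ are fixed, and $a>0$ is the bifurcation parameter. The coupling is repulsive because $H'(0)=(b-a)/N<0$. The case $\varepsilon_2=0$ is included. System (2) becomes

$$
\dot u=\delta q,\qquad \mu\dot q+q=F(u,\xi),\qquad \mu\ddot\xi+\dot\xi=G(u,\xi),
\tag{6}
$$

where $F$ and $G$ are analytic in $(u,\xi,a,\delta)$, $G(u,0)=0$, and

$$
\begin{aligned}
F&=\cos\xi+\cos(\xi-u)-(a+b\cos u)\sin u+O(\delta),\\
G&=\sin\tfrac u2\left[\sin\tfrac u2+\sin(\xi-\tfrac u2)\right]+O(\delta).
\end{aligned}
$$

To leading order, the drift speed on the invariant plane is $\delta f(u)$ and the growth rate away from the plane is $\lambda(u)$, where

$$
f(u)=1+\cos u-(a+b\cos u)\sin u,\qquad
\lambda(u)=\frac{-1+\operatorname{Re}\sqrt{1+2\mu\sin u}}{2\mu}.
$$

The function $\lambda$ has the sign of $\sin u$ and satisfies

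$$
\lambda(u)+\lambda(-u)<0\quad\text{for }0<2\mu|\sin u|<3.
\tag{7}
$$

On $(0,\pi)$, the ratio $f/\sin u=\cot(u/2)-a-b\cos u$ has negative derivative and falls from $+\infty$ to $b-a<0$. Thus $f$ has exactly one zero $u_*(a)$ there. It is simple, and $u_*'(a)<0$.

For large $N$, system (6) therefore has a saddle $O$ at $u=u_*+O(\delta)$, $\xi=0$. It is stable within the plane and has a one-dimensional unstable manifold. This is the $(K+1):K$ state, and its mirror image $O'$ is the $K:(K+1)$ state.

## III. Slips, delayed release, and the return map

### A. Slips between the clusters

We call Eq. (6) with $\delta=0$ the *frozen system*. For constant $u=v\in(0,\pi)$, its saddle $\xi=0$ has two unstable separatrices, $\xi_\sigma(t)\sim\sigma e^{\lambda(v)t}$ as $t\to-\infty$. Each is accompanied by the unique bounded solution of the equation for $q$. Define

$$
\mathcal V=\{v\in(0,\pi/2):\ 1<2\mu\sin v<5/2\}.
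$$

This interval has left endpoint $u_c=\arcsin[1/(2\mu)]$.

We use the following *crossing bound*. A solution of $\mu\ddot\xi+\dot\xi=G$ with $|\dot\xi|\le\max|G|$ cannot traverse, even asymptotically, an interval longer than $\mu\max|G|$ against the sign of $G$. This holds because $(\xi+\mu\dot\xi)^{\textstyle\cdot}=G$.

**Lemma 1.** *For $v\in\mathcal V$, the separatrix $\xi_\sigma$ converges to the stable focus $\xi=v+\sigma\pi$, which is the position of the other cluster.*

*Proof.* The equilibria are $0$ and $v+\pi$ modulo $2\pi$. The latter is a focus because $2\mu\sin v>1$. The energy $\mu\dot\xi^2/2-\int_0^\xi G\,d\xi$ decreases from zero, so neither separatrix returns to $0$. The potential at $-2\pi$ is $2\pi\sin^2(v/2)>0$, so $\xi_-$ tends to $v-\pi$.

On $(v+\pi,2\pi)$ we have $G<0$. Moreover,

$$
\mu\max|G|=2\mu\sin v\,\frac{1+\sin(v/2)}{4\cos(v/2)}<\frac58(1+\sqrt2)<\frac\pi2<\pi-v.
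$$

The crossing bound keeps $\xi_+$ away from $2\pi$, so it tends to $v+\pi$. ∎

### B. Drift and release

After a slip we apply $S_\sigma$. The trajectory is then close to the invariant plane at $u=-v$. Let

$$
\mathcal D=\{(v,a):\ v\in\mathcal V,\ a>0,\ f>0\text{ on }[-v,0]\}.
$$

On $\mathcal D$, define the release point $w(v,a)\in(0,u_*)$ and the phase integral $\Phi(v,a)$ by

$$
\int_{-v}^{w}\frac{\lambda(u)}{f(u)}\,du=0,\qquad
\Phi=\int_{u_c}^{v}\frac{\Omega(u)}{f(-u)}\,du,\qquad
\Omega(u)=\frac{\sqrt{2\mu\sin u-1}}{2\mu}.
\tag{8}
$$

The point $w$ exists and is unique because the first integral increases to $+\infty$ as $w$ runs from $0$ to $u_*$. Both functions are analytic, and differentiation gives

$$
\Phi_v>0,\qquad \Phi_a<0,\qquad w_a<0,\qquad
\rho:=w_v=\frac{f(w)}{2\mu\lambda(w)f(-v)}>0.
$$

### C. Return map

For small $r>0$, consider the sections $\Sigma_\sigma=\{\xi=\sigma r\}$. We describe a point of $\Sigma_\sigma$ by $v=u$ and by the deviation $\zeta\in\mathbb R^2$ of $(q,\dot\xi)$ from its value on the frozen separatrix.

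Starting at such a point, apply $S_\sigma$ and follow the trajectory until it has settled in the tube $|\xi|<r$. If it later reaches $\xi=\sigma'r$, we say that it *exits*. Its first exit defines the return map

$$
P(\sigma,v,\zeta)=(\sigma',v',\zeta').
$$

**Proposition 2.** *Fix a compact subset of $\mathcal D$. There are $r,\zeta_0>0$ and smooth functions $\beta_\sigma,\gamma_{\sigma\sigma'}$ of $(v,a,\zeta)$, all independent of $N$, such that the following holds uniformly for $|\zeta|\le\zeta_0$ as $N\to\infty$.*

*(i) The trajectory either converges to $O$ without exiting, or exits transversally with*

$$
\zeta'=o(1),\qquad w-o(1)\le v'\le u_*+o(1).
$$

*(ii) For fixed large $N$, if the exit time tends to infinity along a convergent sequence of data with the same $\sigma'$, then the exit points tend to the first intersection of $W^u(O)$ with $\Sigma_{\sigma'}$.*

*(iii) Put $\psi=N\Phi(v,a)+\beta_\sigma$ and fix $\epsilon>0$. If $|\sin\psi|\ge\epsilon$, the trajectory exits after time $N\int_{-v}^{w}du/f+O(1)$, with*

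$$
\sigma'=\operatorname{sgn}\sin\psi,\qquad
v'=w+\frac{f(w)}{N\lambda(w)}\left[\gamma_{\sigma\sigma'}-\ln|\sin\psi|+o(1)\right].
\tag{9}
$$

*Until then, $u$ stays within $o(1)$ of the solution of $\dot u=\delta f(u)$, $u(0)=-v$. In the coordinates $(Nv,\zeta)$,*

$$
DP=\begin{pmatrix}m+o(1)&O(1)\\ o(1)&o(1)\end{pmatrix},\qquad
m=\rho\,[1-2\mu\Omega(v)\cot\psi].
\tag{10}
$$

The proof is in the Appendix. By transversality, the data that exit with a given sign form an open set, on which $P$ is smooth.

By Eq. (4), a fixed point of $P$ is a rotobreather whose period is twice the return time. Both of its winding numbers equal $-\sigma$. Thus $\sigma=+1$ gives the winding numbers studied in Ref. [7].

## IV. Rotobreathing cyclops states: birth and stability

### A. Exact heteroclinic contours

Define

$$
\mathcal A=\{a>0:\ (u_*(a),a)\in\mathcal D\},\qquad \Phi_*(a)=\Phi(u_*(a),a).
$$

The set $\mathcal A$ is an open interval, and $\Phi_*'<0$ on it. It is nonempty for every $\mu>1/2$ at least when $-2\le b\le0$. Indeed, if $u_*(a)=v\in\mathcal V$ and $0<u\le v$, then

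$$
f(-u)/\sin u=\cot(u/2)+\cot(v/2)+b(\cos u-\cos v)>2+b.
$$

For example, $\mu=1$ and $\varepsilon_2=0$ give

$$
\mathcal A=(1,\,2+\sqrt3),\qquad
\Phi_*(a)=\frac12\int_{\pi/6}^{2\operatorname{arccot}a}\frac{\sqrt{2\sin u-1}}{1+\cos u+a\sin u}\,du.
$$

Suppose that the branch of $W^u(O)$ through $\Sigma_\sigma$ does not exit after its first slip. In the original variables it then tends to $O'$, and its mirror image leads from $O'$ back to $O$. We call this pair of connections a *primary contour of direction $\sigma$*. Along it, $x$ and $y$ each change by $-2\pi\sigma$.

**Theorem 3.** *Let $\mathcal J\subset\mathcal A$ be a compact interval and $\sigma=\pm1$. There is a smooth function $\beta^*_\sigma$, independent of $N$, with the following property. For large odd $N$, let $a_n$ solve*

$$
N\Phi_*(a_n)+\beta_\sigma^*(a_n)=n\pi,\qquad n\in\mathbb Z.
\tag{11}
$$

*Then a primary contour of direction $\sigma$ exists at a parameter value within $o(1/N)$ of each $a_n\in\mathcal J$. Conversely, every $a\in\mathcal J$ with such a contour satisfies Eq. (11) up to $o(1)$ for some $n$.*

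In particular, contours of each direction occur at no fewer than $N|\Phi_*(\mathcal J)|/\pi-O(1)$ parameter values. Consecutive values $a_n$ are separated by $[\pi+o(1)]/(N|\Phi_*'|)$.

*Proof.* The equilibrium $O$ of Eq. (6) depends smoothly on $(a,\delta)$, including at $\delta=0$. Its positive eigenvalue stays separated from the others, so its strong unstable manifold is also smooth in these parameters. This manifold meets $\Sigma_\sigma$ at

$$
v=u_*+\delta d_\sigma^*(a)+O(\delta^2),\qquad \zeta=O(\delta),
$$

with $d_\sigma^*$ smooth. At this point,

$$
\psi=N\Phi_*(a)+\beta_\sigma^*(a)+O(\delta),\qquad
\beta_\sigma^*=\beta_\sigma(u_*,a,0)+\Phi_v\,d_\sigma^*.
\tag{12}
$$

A trajectory that does not exit has $\sin\psi=o(1)$ by Proposition 2(iii). This proves the converse statement.

Now fix a small $\epsilon>0$. At $a=a_n\pm\epsilon/N$, the values of $\sin\psi$ have opposite signs and are bounded away from zero. The separatrix therefore exits on opposite sides at these two values. The two exit conditions are open and disjoint, so at some intermediate value it does not exit. By Proposition 2(i), it forms a primary contour. ∎

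### B. Branches of rotobreathers and their Floquet multipliers

Stable orbits will be found near *balanced points*, where $w(v,a)=v$. We first connect the contours to such points.

**Lemma 4.** *For all $\hat a\in\mathcal A$ outside a discrete set, the level curve of $\Phi$ through $(u_*(\hat a),\hat a)$ contains an increasing arc $v=V(a)$, $a^\circ\le a\le\hat a$, in $\mathcal D$. Along this arc, $v-w$ has a simple zero at $a^\circ$ and is positive elsewhere.*

We call these values of $\hat a$ *regular* and write $v^\circ=V(a^\circ)$.

*Proof.* Put $\hat v=u_*(\hat a)$ and fix $v\in[u_c,\hat v]$. The real values of $a$ for which $f>0$ on $[-v,v]$ form a bounded open interval, which contains the values just below $\hat a$. On this interval,

$$
I=\int_{-v}^v\frac{\lambda}{f}\,du\quad\text{satisfies}\quad I_a=\int_{-v}^v\frac{\lambda\sin u}{f^2}\,du>0.
$$

At the lower endpoint $f$ acquires a zero in $[-v,0)$, and at the upper endpoint it acquires one in $(0,v]$. Hence $I$ increases from $-\infty$ to $+\infty$ and has a unique zero $a_{\rm b}(v)$.

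If $a\le0$, then $f(u)\ge f(-u)$ on $[0,v]$, and Eq. (7) gives $I<0$. Thus $a_{\rm b}>0$. The sign of $v-w$ is that of $a-a_{\rm b}(v)$.

The function $\Phi_{\rm b}(v)=\Phi(v,a_{\rm b}(v))$ is continuous on $[u_c,\hat v]$ and analytic for $v>u_c$. It vanishes at $u_c$. It exceeds $\Phi_*(\hat a)$ at $\hat v$, because $a_{\rm b}(\hat v)<\hat a$. Let $v^\circ$ be the largest solution of $\Phi_{\rm b}=\Phi_*(\hat a)$ below $\hat v$. For $v^\circ<v\le\hat v$,

$$
\Phi(v,a_{\rm b}(v))>\Phi_*(\hat a)\ge\Phi(v,\hat a).
$$

The level curve therefore lies in $a_{\rm b}(v)<a\le\hat a$, where $v>w$.

The zero of $v-w$ at $v^\circ$ is simple unless $\Phi_{\rm b}'(v^\circ)=0$. The nonconstant analytic function $\Phi_{\rm b}$ has finitely many critical values near any positive level. Since $\Phi_*$ is strictly monotone, the exceptional $\hat a$ are isolated. ∎

The following theorem is our main result.

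**Theorem 5.** *Let $\mathcal J$ be a compact interval of regular values and $\sigma=\pm1$. For every sufficiently large odd $N$ and every $n$ with $(-1)^n=\sigma$ and $a_n,a_{n+1}\in\mathcal J$, there is a compact connected set $\mathcal C$ of pairs $(a,\text{point of }\Sigma_\sigma)$ with these properties.*

*(i) Each element of $\mathcal C$ is a primary contour or a rotobreather with both winding numbers $-\sigma$. The set contains contours at $a=a_n+o(1/N)$ and at $a=a_{n+1}+o(1/N)$. Its rotobreathers accumulate on contours at both locations, with periods tending to infinity.*

*(ii) Fix $m_0\in\mathbb R$, and let $(v^\circ,a^\circ)$ be the balanced point assigned to $a_n$. For large $N$, the set $\mathcal C$ contains a rotobreather with $(v,a)=(v^\circ,a^\circ)+O(1/N)$ and period*

$$
T=2N\int_{-v^\circ}^{v^\circ}\frac{du}{f(u)}+O(1),
\tag{13}
$$

*where $f$ is evaluated at $a^\circ$. Its nontrivial Floquet multipliers within the $K:1:K$ manifold are $m_0^2+o(1)$, $o(1)$, and $o(1)$. All cluster-splitting multipliers have modulus at most $e^{N[\Lambda+o(1)]}$, where*

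$$
\Lambda=\int_{-v^\circ}^{v^\circ}\frac{\lambda(u)+\lambda(-u)}{f(u)}\,du<0.
\tag{14}
$$

*In particular, for $|m_0|<1$ this rotobreather is orbitally asymptotically stable in the full network.*

*Proof.* We enclose the fixed points of $P$ in a box, compute a degree, and show that the fixed points can terminate only at contours.

*The box.* Let $V$ be the arc of Lemma 4 for $\hat a=a_n$, extended by a small fixed margin $\nu$ at both ends. These arcs depend continuously on $\hat a\in\mathcal J$, so all estimates are uniform in $n$. Replace $v$ by the coordinate

$$
\chi=N\Phi(v,a)+\beta_\sigma(v,a,0),
$$

which is increasing in $v$ for large $N$. Consider the box

$$
a^\circ-\nu\le a\le a_n+\nu,\qquad n\pi-\tfrac12\le\chi\le(n+1)\pi+\tfrac12,\qquad |\zeta|\le\zeta_1,
$$

with $\zeta_1$ so small that $|\psi-\chi|\le1/4$. In the box, $v=V(a)+O(\delta)$.

Let $\mathcal U$ be the relatively open subset on which the trajectory exits with $\sigma'=\sigma$. By Eq. (9), it contains the middle slice $\chi=\chi_0:=(n+\frac12)\pi$ and misses both $\chi$-faces. Let $\mathcal Z\subset\mathcal U$ be the zero set of

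$$
\Gamma=(v-v',\ \zeta-\zeta').
$$

Proposition 2(i) excludes zeros on the remaining faces:

- On $|\zeta|=\zeta_1$, we have $\zeta'=o(1)$.
- On $a=a^\circ-\nu$, we have $v'\ge w-o(1)>v$.
- On $a=a_n+\nu$, we have $v'\le u_*(a_n+\nu)+o(1)<v$.

On the middle slice, these inequalities make $\Gamma$ homotopic to $(a-a^\circ,\zeta)$ without boundary zeros. Its degree is therefore one.

*Limit points.* A point of $\overline{\mathcal Z}\setminus\mathcal Z$ cannot exit with either sign, because both exit conditions are open and $\Gamma$ is continuous on $\mathcal U$. The return times of fixed points approaching it thus tend to infinity. By Proposition 2(ii), the point lies on $W^u(O)$, so it is a primary contour.

At such a point, $\zeta=o(1)$ and $\sin\psi=o(1)$. Hence $\overline{\mathcal Z}\setminus\mathcal Z$ consists of two compact sets $\mathcal E_n$ and $\mathcal E_{n+1}$, with $\chi=j\pi+o(1)$ on $\mathcal E_j$. There $u_*(a)=V(a)+O(\delta)$, which forces $a=a_n+O(\delta)$. Equation (12) then gives $a=a_j+o(\delta)$ on $\mathcal E_j$.

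*Connectedness.* We use the separation argument of global bifurcation theory [16]. Whyburn's lemma states that if no connected subset of a compact metric space meets two given disjoint closed sets, then the space splits into two disjoint compact parts, one containing each set.

Suppose that $\overline{\mathcal Z}=\mathcal Z_1\sqcup\mathcal Z_2$ is such a splitting, with $\mathcal E_n\subset\mathcal Z_1$ and $\mathcal E_{n+1}\subset\mathcal Z_2$. The set $\mathcal Z_1\cap\{\chi\ge\chi_0\}$ is compact in $\mathcal U$, separated from $\mathcal Z_2$, and empty on the upper face. By homotopy invariance in $\chi$, it contributes zero to the degree on the middle slice. Decreasing $\chi$ gives the same conclusion for $\mathcal Z_2$. This contradicts degree one.

Thus a component $\mathcal C$ of $\overline{\mathcal Z}$ meets both $\mathcal E_n$ and $\mathcal E_{n+1}$. Neither intersection is open in $\mathcal C$, so rotobreathers accumulate on both. This proves (i).

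*Multipliers within the manifold.* Evaluate $\rho$ and $\Omega$ at $(v^\circ,a^\circ)$. The equation $\rho(1-2\mu\Omega\cot\chi)=m_0$ has a solution in $(n\pi,(n+1)\pi)$, bounded away from the endpoints. By connectedness, $\mathcal C$ contains a fixed point with this value of $\chi$.

Equation (9) gives $v-w=O(\delta)$ at that point. The zero in Lemma 4 is simple, so $(v,a)=(v^\circ,a^\circ)+O(\delta)$, and Eq. (13) follows. By Eq. (10), the eigenvalues of $DP$ are $m_0+o(1)$, $o(1)$, and $o(1)$. The Floquet multipliers are their squares.

*Splitting multipliers.* In Eq. (3), $g_{1,2}=\pm\frac12\sin u+O(\delta)$. Let $M(u)$ be the matrix of the constant-coefficient equation $\mu\ddot\eta+\dot\eta=\frac12\eta\sin u$. Given $\epsilon>0$, choose $T_0$ such that

$$
\|e^{M(u)T_0}\|\le e^{[\lambda(u)+\epsilon]T_0}\quad\text{for all }u.
$$

Divide the period into blocks of length $T_0$. On each block $u$ changes by $O(\delta)$. For large $N$, the monodromy matrix therefore has norm at most $C\exp\int_0^T[\lambda(\pm u(t))+2\epsilon]\,dt$.

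The clusters exchange roles after half a period, so $\int_0^T\lambda(\pm u)\,dt=N\Lambda+o(N)$. Since $\epsilon$ is arbitrary, the stated bound follows. Equation (7) gives $\Lambda<0$. ∎

Each cluster is thus instantaneously unstable for about half of the cycle, yet stable over the whole cycle. This is an effect of inertia, since the sum in Eq. (7) tends to zero as $\mu\to0$. A second harmonic is not required.

### C. Chaotic phase slips

**Theorem 6.** *Let $(v^\circ,a)\in\mathcal D$ be a balanced point with $\rho\ne1$. For every sufficiently large odd $N$, the map $P$ has a compact invariant set on which the slip directions realize every sequence in $\{-1,+1\}^{\mathbb Z}$. Each periodic sequence is realized by a periodic orbit. In particular, $P$ has topological entropy at least $\ln2$ on this set.*

The condition $\rho\ne1$ excludes only isolated points of the curve $a=a_{\rm b}(v)$. Otherwise, analyticity and $a_{\rm b}'=(1-\rho)/w_a$ would make $a_{\rm b}$ constant, with $f(v)\equiv2\mu\lambda(v)f(-v)$. Continuing this identity to $v=0$ gives $2=0$.

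*Proof.* Put $z=N(v-v^\circ)$ and $k=f(v^\circ)/\lambda(v^\circ)$. For bounded $z$, Eq. (9) reads

$$
z'=\rho z+k[\gamma_{\sigma\sigma'}-\ln|\sin\psi|]+o(1),\qquad
\psi=\chi_\sigma(z)+O(|\zeta|)+o(1),
$$

where $\chi_\sigma$ is affine with slope $\Phi_v>0$.

Let $L=4\pi/\Phi_v$. Since $\rho\ne1$, we can choose $z_0$ with $\rho(z_0+L)+k\max\gamma+1<z_0$. For each pair $\sigma,\sigma'$, the interval $[z_0,z_0+L]$ contains a subinterval $J_{\sigma\sigma'}$ on which $\sigma'\sin\chi_\sigma$ falls from $1$ to $2\epsilon$.

Choose first $\epsilon$ small, then $\zeta_1$ small, and then $N$ large. All points of $J_{\sigma\sigma'}\times[-\zeta_1,\zeta_1]^2$ exit with sign $\sigma'$ and with $|\zeta'|<\zeta_1$. Moreover, $z'<z_0$ on the left face and $z'>z_0+L$ on the right face.

For a periodic sequence $(\sigma_j)$, consider the cyclic system

$$
z'_j-z_{j+1}=0,\qquad \zeta_{j+1}-\zeta'_j=0
$$

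on the product of the corresponding boxes. The first expression changes sign between the two $z_j$-faces. Each component of the second changes sign between the corresponding $\zeta_{j+1}$-faces. The Poincaré–Miranda theorem gives a solution. Compactness then yields orbits for all sequences, so the set of orbits that remain in the boxes factors onto the full two-symbol shift. ∎

By Eq. (4), a periodic word of even length gives both winding numbers equal to $-\frac12\sum_j\sigma_j$. Periodic cyclops orbits with every common integer winding number, including zero, therefore coexist at the same parameters.

## V. Breakdown in large networks at fixed coupling

We now drop the scaling (5).

**Theorem 7.** *Fix $\mu>0$, $\alpha_1\in(\pi/2,\pi)$, and $\varepsilon_2,\alpha_2$ with $\varepsilon_2\cos\alpha_2<0$. For all sufficiently large odd $N$:*

*(i) Every trajectory on the $K:1:K$ manifold has an exponentially growing cluster-splitting perturbation. In particular, all stationary, breathing, and rotobreathing cyclops states are unstable.*

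*(ii) For $\mu=1$, $\alpha_1=1.6$, $\varepsilon_2=0.06$, and $\alpha_2=2$, no rotobreathing cyclops state exists.*

The parameters in (ii) are those of the large-network example in Ref. [7].

*Proof.* Put $c_1=\cos\alpha_1<0$ and $c_2=2\varepsilon_2\cos\alpha_2<0$. The odd part of $H$ is $H_o(\Delta)=(c_1+c_2\cos\Delta)\sin\Delta$. Equation (2) gives

$$
\mu\ddot\Delta+\dot\Delta=-H_o(\Delta)+O(\delta),
$$

uniformly in $\xi$. At $\delta=0$, this equation has finitely many equilibria on the cylinder and the strict Lyapunov function $\mu\dot\Delta^2/2+\int H_o\,d\Delta$. Its chain recurrent points are therefore exactly its equilibria [17].

Every $\omega$-limit set of Eq. (2) is compact, connected, and chain recurrent [17], with velocities bounded independently of $N$. Chains with bounded time steps project to chains of the limiting equation with additional errors $O(\delta)$. As $N\to\infty$, the projections of these sets can thus accumulate only on equilibria. By connectedness, every trajectory eventually satisfies $\Delta=\Delta_0+o(1)$ for a single zero $\Delta_0$ of $H_o$, and the error is uniform over trajectories.

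(i) By Eq. (3), eventually $g_1+g_2=-[H_o'(0)+H_o'(\Delta_0)]+o(1)$. The bracket equals

$$
2(c_1+c_2)\ \text{ at }\Delta_0=0,\qquad
2c_2\ \text{ at }\Delta_0=\pi,\qquad
c_1+\frac{c_1^2}{c_2}\ \text{ at }\cos\Delta_0=-\frac{c_1}{c_2}.
$$

All three values are negative. Each $g_j$ is within $o(1)$ of a constant, so one of them eventually exceeds some $g_0>0$. If $\kappa>0$ solves $\mu\kappa^2+\kappa=g_0$, the inequality $\dot\eta\ge\kappa\eta>0$ is preserved. This gives exponential growth.

(ii) Consider a periodic orbit. If $\Delta_0=0$, Eq. (2) gives $\mu\ddot\Delta+\dot\Delta=[-H'(0)+o(1)]\Delta$, with a positive coefficient. A periodic solution then has neither a positive maximum nor a negative minimum. Hence $\Delta\equiv0$, and the orbit is not a cyclops state.

In the other cases, $x$ and $y$ have the same winding number. Also $\mu\ddot\xi+\dot\xi=G_\infty(\xi)+o(1)$, where, with $\varepsilon_1=1$,

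$$
G_\infty=\sum_{j=1}^2\varepsilon_j\cos\frac{j\Delta_0}2\,[\sin\varphi_j-\sin(j\xi+\varphi_j)],\qquad \varphi_j=\alpha_j+\frac{j\Delta_0}2.
$$

Periodicity implies $|\dot\xi|\le\max|G_\infty|+o(1)$. By the crossing bound, it suffices to find an interval of each sign of $G_\infty$ that is longer than $\max|G_\infty|$.

For $\Delta_0=\pi$, we have $G_\infty=-0.12\sin\xi\cos(\xi+2)$. Its intervals of constant sign have length at least $2-\pi/2>0.12$.

For the remaining zeros, $\cos\Delta_0\approx-0.585$, and by symmetry we may take $\Delta_0\in(0,\pi)$. Then

$$
0.455<\cos(\Delta_0/2)<0.457,\qquad 0.42<\sin\varphi_1<0.44.
$$

The $j=2$ term has modulus below $0.071$, so $|G_\infty|<0.75$. Furthermore, $G_\infty<0$ where $\sin(\xi+\varphi_1)\ge0.6$, and $G_\infty>0$ where $\sin(\xi+\varphi_1)\le0$. These intervals have lengths $2\arccos0.6>1.8$ and $\pi$. Rotation is impossible in either direction. ∎

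This result is compatible with the computations in Ref. [7], because those examples have moderate values of $a$ and $b$. The stable rotobreather shown there for $N=11$ has $(a,b)\approx(1.42,-1.59)$, and the one for $N=101$ has $(a,b)\approx(2.95,-5.04)$. Increasing $N$ at fixed coupling sends both parameters to infinity in modulus and takes the network out of the regime (5).

## VI. Conclusion

We proved that the heteroclinic mechanism proposed in Ref. [7] operates in all sufficiently large odd-sized networks with suitably scaled repulsive coupling. The contours obey the rule (11), and continua of rotobreathers join them in pairs. These continua contain orbits that are stable in the full network and have periods proportional to $N$. The same return map produces arbitrary slip sequences. At fixed coupling with two repulsive harmonics, stable cyclops states occur only up to a finite network size.

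Our thresholds in $N$ are not explicit, so the theorems do not certify individual computations at $N=11$ or $N=101$. They also do not address basin sizes, whether the chaotic sets attract, or the case $\cos\alpha_2>0$. The phase-split states of Ref. [7] require a splitting multiplier to reach the unit circle. Equation (14) excludes this for the orbits in Theorem 5(ii), so those states call for a different analysis.

## Data availability

This work is analytical and uses no simulations or data.

## Appendix: Derivation of the return map

We prove Proposition 2. Put $X=(\xi,\dot\xi)$ and $\ell=(\ln N)^2$, and let $M(u)$ be the matrix of $\mu\ddot\xi+\dot\xi=\frac12\xi\sin u$. Positive constants $C,\kappa$ are uniform on the chosen compact set.

We repeatedly use one consequence of Gronwall's inequality. Suppose that a linear system has a propagator with $\|\Psi(t,s)\|\le C_0\phi(t)/\phi(s)$ for $t\ge s$. If its matrix is perturbed by $E(t)$, then

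$$
|X(t)-\Psi(t,s)X(s)|\le C_0\frac{\phi(t)}{\phi(s)}|X(s)|\left(e^{C_0\int_s^t\|E\|}-1\right).
\tag{A1}
$$

Since $G(u,0)=0$, the exact equation for $X$ has this form.

To obtain derivatives, we allow complex data in Steps 1–3. We keep $(v,a)$ real and start at $u=v+\delta z$, with $(z,\zeta)$ in a small fixed complex neighborhood of a real point having $z=0$. All estimates are uniform in that neighborhood.

### 1. Capture

Apply $S_\sigma$, and write $f_-=f(-v)$ and $\Omega=\Omega(v)$. By Lemma 1, for small $\zeta$ the frozen solution $(\hat q,\hat X)$ converges to the focus $X=0$ at $u=-v$.

The matrix $e^{t/2\mu}e^{M(-v)t}$ and its inverse are bounded, and the nonlinear terms are quadratic. Hence $e^{-M(-v)t}\hat X(t)$ has a limit, analytic in the data. By Eq. (A1) with a large initial time, this limit is nonzero. Therefore

$$
\hat\xi(t)=Re^{-t/2\mu}[\sin(\Omega t+\vartheta)+o(1)]\qquad(t\to\infty),
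$$

where $R$ and $\vartheta$ are analytic and $R>0$ for real data. The integral $d=\int_0^\infty(\hat q-f_-)\,dt$ also converges and is analytic.

On any fixed interval $[0,t_0]$, the true solution tends to the frozen one. On $[t_0,\ell+O(1)]$ we have $u=-v+O(\delta\ell)$, so $\|E\|\le C(\delta\ell+|X|)$ relative to $M(-v)$. For large $t_0$, Eq. (A1) and a continuity argument give

$$
|X|\le Ce^{-t/2\mu},\qquad \int\|E\|\le C(\delta\ell^2+e^{-t_0/2\mu}).
$$

Let first $N\to\infty$ and then $t_0\to\infty$. It follows that the formula for $\hat\xi$, and the corresponding one for its derivative, hold for the true solution at $t=\ell+O(1)$.

The linear equation for $q$ gives $q=f_-+O(\delta\ell+e^{-t/2\mu})$. Integrating it, we obtain at these times

$$
u(t)=-v+\delta[-z+f_-t+d+o(1)].
$$

Define the real reference drift by

$$
\dot{\bar u}=\delta h(\bar u),\qquad \bar u(0)=-v,\qquad h(u)=F(u,0)-\mu\delta f(u)f'(u).
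$$

It satisfies $\mu\ddot{\bar u}+\dot{\bar u}=\delta F(\bar u,0)+O(\delta^3)$. The true solution reaches $u=\bar u(\ell)$ at time $\ell+\tau+o(1)$, where

$$
\tau=(z-d)/f_-.
$$

For complex data this is a bounded complex time shift. It is permitted because $X$ and $q-f_-$ are then $o(1)$, and it is holomorphic in the data by the implicit function theorem. Reset the clock so that this moment is $t=\ell$. Then $W=e^{t/2\mu}\xi$ satisfies

$$
(W,\dot W)(\ell)=Re^{-\tau/2\mu}\big(\sin\vartheta_1,\ \Omega\cos\vartheta_1\big)+o(1),\qquad
\vartheta_1=\Omega(\ell+\tau)+\vartheta.
\tag{A2}
$$

### 2. Passage through the turning point

Let $\bar u(t_w)=w$. Along the reference drift, the linearized equation is

$$
\ddot W=QW,\qquad Q(t)=\frac{1+4\mu\,G_\xi(\bar u(t),0)}{4\mu^2}=\frac{1+2\mu\sin\bar u}{4\mu^2}+O(\delta).
$$

As a function of $\delta t$, the coefficient $Q$ is uniformly smooth. It has exactly one zero $t_c$ in $[0,t_w]$, and this zero is simple.

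We use the uniform Airy approximation at a simple turning point [18, Chap. 11, Theorem 3.1]. With $Y(t)=\big|\int_{t_c}^t\sqrt{|Q|}\,dt\big|$, it provides solutions $W_\pm$ such that, when $\delta|t-t_c|$ is bounded below,

$$
\begin{aligned}
t<t_c:&\quad W_-=|Q|^{-1/4}\sin(Y+\tfrac\pi4)+O(\delta),&& W_+=|Q|^{-1/4}\cos(Y+\tfrac\pi4)+O(\delta),\\
t>t_c:&\quad W_-=\tfrac12Q^{-1/4}e^{-Y}[1+O(\delta)],&& W_+=Q^{-1/4}e^{Y}[1+O(\delta)].
\end{aligned}
$$

Their derivatives follow, with the same accuracy, by differentiating $Y$ only. Their Wronskian is $1+O(\delta)$. On the whole interval,

$$
|W_\pm|+|\dot W_\pm|\le CN^{1/6}\exp\Big(\pm\int_{t_c}^t\operatorname{Re}\sqrt Q\,dt\Big).
$$

Thus Eq. (A1) applies with

$$
C_0=CN^{1/3},\qquad \phi(t)=\exp\int_0^t\Big(\operatorname{Re}\sqrt Q-\frac1{2\mu}\Big)dt.
$$

Changing the integration variable to $\bar u$ and using Eq. (8) gives

$$
Y(0)=N\Phi+\Phi_1+o(1),\qquad \ln\phi(t_w)=\gamma_0+o(1),
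$$

with $\Phi_1,\gamma_0$ smooth in $(v,a)$. Indeed, both integrals multiplied by $\delta$ are smooth in $(v,a,\delta)$, as one sees by using $Q$ as the variable near its simple zero. The function $\phi$ first decreases and then increases, so $\phi\le Ce^{-\kappa\ell}$ on $[\ell,t_w-\ell]$.

We next control the nonlinear terms on this interval. As long as $|X|\le\delta^2$, the difference $e=u-\bar u$ satisfies

$$
\mu\ddot e+\dot e=O(\delta|e|+\delta^3),\qquad e(\ell)=0,\qquad \dot e(\ell)=O(\delta^2\ell).
$$

Since $|e|\le\sup|e+\mu\dot e|$, Gronwall's inequality gives $e,\dot e=O(\delta^2\ell)$ over times $O(N)$. Hence $\int\|E\|=O(\delta\ell)$.

Because $X(\ell)=O(\phi(\ell))$, the error in Eq. (A1) is $O(N^{-1/3}\ell)\,\phi(t)=o(\phi(t))$. In particular, $|X|\le CN^{1/3}e^{-\kappa\ell}\ll\delta^2$, which justifies the assumed bound throughout the interval.

By Eq. (A2), the coefficient of $W_+$ in the linear solution is, up to $o(1)$,

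$$
(W_-\dot W-\dot W_-W)(\ell)=R\,\Omega^{1/2}e^{-\tau/2\mu}\sin\!\big(Y(0)+\tfrac\pi4+\vartheta+\Omega\tau\big)+o(1).
$$

The coefficient of $W_-$ is bounded, so its contribution at $t_w-\ell$ is exponentially small. Consequently,

$$
X(t_w-\ell)=e^{-\lambda(w)\ell}\,[B\,(1,\lambda(w))+o(1)],\qquad
B=B_0\,e^{-z/(2\mu f_-)}\sin(\psi+\Omega z/f_-).
\tag{A3}
$$

Here $B_0$ is smooth, independent of $N$, and positive for real data. The phase is $\psi=N\Phi+\beta_\sigma$, with

$$
\beta_\sigma=\Phi_1+\frac\pi4+\vartheta-\frac{\Omega d}{f_-}.
$$

### 3. Release

Suppose that $|\sin\psi|\ge\epsilon$ at the real center of the complex neighborhood, and put $\sigma'=\operatorname{sgn}\sin\psi$. Shrink the neighborhood, depending only on $\epsilon$, so that $\sigma'B$ stays near a compact part of the positive axis. Write $\lambda=\lambda(w)$ and $s=t-t_w$.

For $-\ell\le s\le O(1)$ we have $u=w+O(\delta\ell)$. Apply Eq. (A1) with $M(w)$, $\phi=e^{\lambda s}$, and $\|E\|\le C(\delta\ell+|X|)$. For a large fixed $s_0$, this gives

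$$
X=e^{\lambda s}\,[B(1,\lambda)+O(e^{\lambda s})+o(1)],\qquad -\ell\le s\le-s_0.
$$

Every limit of these solutions as $N\to\infty$ is therefore the frozen separatrix $\xi_{\sigma'}(s-s_*)$, where $s_*=-\lambda^{-1}\ln(\sigma'B)$. This separatrix crosses $\Sigma_{\sigma'}$ transversally at a bounded value of $s$. The true solution does so as well, with $\zeta'=o(1)$.

We also have $u(t_w-\ell)=w-\delta f(w)\ell+o(\delta)$ and $q=f(w)+O(\delta\ell+e^{\lambda s})$. Integrating up to the crossing gives

$$
N(v'-w)=f(w)s_*+d'_{\sigma'}+o(1),
\tag{A4}
$$

where $d'_{\sigma'}$ is a smooth function of $(w,a)$ determined by the frozen separatrix.

Setting $z=0$ in Eqs. (A3) and (A4) proves Eq. (9). The return time is $t_w+O(1)$, and $u=\bar u+o(1)$ throughout. The errors in $Nv'$ and $\zeta'$ are holomorphic in $(z,\zeta)$ and uniformly $o(1)$. By Cauchy's estimate, their derivatives at the center are $o(1)$ too. Differentiating Eq. (A4) now gives Eq. (10) and completes (iii).

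### 4. Trajectories with arbitrary phase

Return to real data, with no restriction on $\psi$. At $t_1=t_w-\ell$, Step 2 gives $u=w+o(1)$ and $X=o(1)$.

Choose $r$ so that $G/\xi\ge g_0>0$ in the region $|\xi|\le r$, $w/2\le u\le(u_*+\pi)/2$. If the trajectory stays in this region on $[t_1,t_2]$, the maximum principle gives

$$
|\xi(t)|\le r\left[e^{-\kappa(t-t_1)}+e^{-\kappa(t_2-t)}\right],\qquad \mu\kappa^2+\kappa=g_0.
\tag{A5}
$$

In particular, $\int_{t_1}^{t_2}|\xi|\,dt\le C$. The variable $U=u+\mu\dot u=u+O(\delta)$ obeys

$$
\dot U=\delta[f(U)+O(\delta+|\xi|)].
$$

Since $f$ is positive below $u_*$ and negative above it, we obtain $w-o(1)\le u\le u_*+o(1)$. The region can therefore be left only through $|\xi|=r$.

If it is never left, Eq. (A5) gives $X\to0$. On the invariant plane, the system is a damped gradient system whose only equilibrium in the region is $O$. Its only compact invariant set there is $\{O\}$, so the trajectory converges to $O$.

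Otherwise the exit is transversal, because

$$
\frac{d}{dt}\big(\mu e^{t/\mu}\xi\dot\xi\big)=e^{t/\mu}(\mu\dot\xi^2+\xi G)\ge0,
$$

so $\xi\dot\xi$ remains positive once it becomes positive.

Since $X(t_1)=o(1)$ and $|\dot X|\le C|X|$, the time from $t_1$ to the exit tends to infinity with $N$. Shift the exit time to zero. By Eq. (A5), every limit as $N\to\infty$ is a frozen solution with bounded $q$ and $|\xi|\le re^{\kappa t}$ for $t\le0$. It must be a separatrix, so $\zeta'=o(1)$. This proves (i).

Finally, fix $N$ and let the exit times tend to infinity. The same limiting argument gives a solution that stays in the region for all $t\le0$, with $X\to0$ as $t\to-\infty$. Its $\alpha$-limit set is $\{O\}$, so it lies on $W^u(O)$. This proves (ii). ∎
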